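\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
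\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fin}{\mathrm{Fin}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title[The bounding number of a definable ideal]{The ideal version of the bounding number for analytic and coanalytic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ideal $\I$ on $\omega$, let $\cD_\I$ be the set of functions in $\omega^\omega$ with all fibers in $\I$, and let $\bb(\I)$ be the least size of a subset of $\cD_\I$ that has no lower bound in $\cD_\I$ modulo $\I$. Filip\'ow and Kwela proved that $\bb(\I)\leq\bb$ for coanalytic weak P-ideals, and Kwela proved that $\bb(\I)\leq\dd$ for analytic ideals.

We show that $\bb(\I)\leq\bb$ for every analytic ideal, and for every coanalytic ideal that is separated from its dual filter by a Borel set. In contrast, we define a coanalytic ideal for which $\bb(\I)>\dd$ is consistent.

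We also characterize the possible values. For coanalytic ideals they are exactly the bounding numbers $\bb(P)$ of coanalytic $\sigma$-directed orders $P$. For Borel (analytic) ideals they are exactly the cardinals $\min\{\bb,\bb(P)\}$ with $P$ Borel (analytic). In particular, $\bb(\I)=\add(\cN)$ for some Borel ideal $\I$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an ideal $\I$ on $\omega$, let $\cD_\I$ consist of those $f\in\omega^\omega$ all of whose fibers lie in $\I$, and let $f\leq_\I g$ mean that $\{n:f(n)>g(n)\}\in\I$. The subject of this paper is the cardinal
$$\bb(\I)=\bb(\geq_\I\cap(\cD_\I\times\cD_\I)),$$
the least size of a subset of $\cD_\I$ with no $\leq_\I$-lower bound in $\cD_\I$. It is denoted by $\bb(\I,\I,\I)$ in \cite{FK}. For the ideal $\fin$ of finite sets it is the usual bounding number $\bb$.

For maximal ideals this cardinal goes back to Canjar's work on ultrapowers \cite{Canjar}. Filip\'ow and Kwela \cite{FK}, motivated by ideal-QN-spaces, studied it for definable ideals. They proved that $\bb(\I)\leq\bb$ for every coanalytic weak P-ideal, and hence for every $\mathbf{\Pi}^0_4$ ideal \cite[Theorem~6.8 and Corollary~6.9]{FK}. Their proof bounds a larger cardinal, $\bb(\I,\I,\fin)$, which equals $\cc^+$ as soon as $\I$ is not a weak P-ideal. Later, Kwela \cite{Kwela} obtained the weaker bound $\bb(\I)\leq\dd$ for all analytic ideals. He also built, by transfinite recursion in the random model, an ideal with $\bb(\I)>\dd$, and he added $\add(\cM)$ to the values $\aleph_1$ and $\bb$ known to be attained by Borel ideals.

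We settle whether $\bb(\I)\leq\bb$ is provable for Borel, analytic and coanalytic ideals, and we describe the values of $\bb(\I)$ in each class.
\begin{enumerate}
\item $\bb(\I)\leq\bb$ for \emph{every} analytic ideal, and for every coanalytic ideal that is separated from its dual filter by a Borel set (Theorem~\ref{thm:upper}). The second class contains all coanalytic weak P-ideals. The bound is attained by $\fin$.
\item There is a coanalytic ideal for which $\dd<\bb(\I)$ is consistent (Theorem~\ref{thm:con}). So the hypothesis ``weak P-ideal'' cannot simply be deleted from the theorem of Filip\'ow and Kwela, and Kwela's bound does not extend to coanalytic ideals either.
\item The values of $\bb(\I)$ for coanalytic ideals are exactly the bounding numbers $\bb(P)$ of coanalytic $\sigma$-directed orders. For Borel (analytic) ideals they are exactly the cardinals $\min\{\bb,\bb(P)\}$ with $P$ Borel (analytic) (Theorem~\ref{thm:range}).
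\end{enumerate}

After the preliminaries, Section~\ref{sec:upper} proves (1). As in \cite{Kwela}, we show that an ideal with large $\bb(\I)$ cannot be separated from its dual filter by a Borel set. This approach rests on ideas of Kat\v{e}tov \cite{Katetov} and of Debs and Saint Raymond \cite{DSR}. The new point is that the induction can be run with families of sets of a special form, for which an unbounded family of functions does the work of a dominating one.

In Section~\ref{sec:realization} we attach two ideals to each $\sigma$-directed order and prove (3). Independent families of functions are a classical tool for prescribing the lower cofinality of an ultrapower \cite[Chapter~VI, \S3]{Shelah}. We use stochastically independent functions, which allow us to replace transfinite recursion by an explicit definition.

Section~\ref{sec:con} derives (2) from (3) and from a theorem of Cie\'slak, Gappo, Mart\'inez-Celis and Yamazoe \cite{CGMY} on the polynomial growth ideal. Section~\ref{sec:questions} lists two questions. One of them concerns another ideal version of $\bb$, the Rothberger number of Brendle and Mej\'ia \cite{BM}, which is compared with $\bb(\I)$ in \cite{FK2}.

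\section{Preliminaries}

Intervals are intervals of integers. For $f,g\colon X\to\omega$ we abbreviate $\{x\in X:f(x)\leq g(x)\}$ to $\{f\leq g\}$, and similarly for other conditions. Our reference for descriptive set theory is \cite{Kechris}, and for cardinal invariants and iterated forcing it is \cite{BJ}.

\subsection{Ideals}

An \emph{ideal} on a countably infinite set $X$ is a family $\I\subseteq\cP(X)$ that is closed under subsets and finite unions, contains the finite sets, and does not contain $X$. Its dual filter is $\I^*=\{X\setminus A:A\in\I\}$. We call $\I$ \emph{Borel separated} if there is a Borel set $\cS\subseteq\cP(X)$ with $\I\subseteq\cS$ and $\cS\cap\I^*=\emptyset$.

The set $\cD_\I\subseteq\omega^X$ and the cardinal $\bb(\I)$ are defined as for $X=\omega$. We write $g<_\I f$ if $\{f\leq g\}\in\I$. By $\cP_\I$ we denote the set of partitions $\langle B_n:n\in\omega\rangle$ of $X$ into (possibly empty) members of $\I$.

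\begin{proposition}[{\cite[Proposition~3.9, Theorem~3.10, Corollary~3.11, Theorem~4.2]{FK}}]
\label{prop:char}
For every ideal $\I$ we have $\aleph_1\leq\bb(\I)\leq\cc$, and the following are equivalent for a cardinal $\kappa$.
\begin{enumerate}
\item $\kappa<\bb(\I)$.
\item For every $\{f_\alpha:\alpha<\kappa\}\subseteq\cD_\I$ there is $g\in\cD_\I$ with $g<_\I f_\alpha$ for all $\alpha$.
\item For every $\{\langle G^\alpha_n:n\in\omega\rangle:\alpha<\kappa\}\subseteq\I^\omega$ there is $\langle B_n\rangle\in\cP_\I$ with $\bigcup_n(B_n\cap G^\alpha_n)\in\I$ for all $\alpha$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{Talagrand \cite[Th\'eor\`eme~21]{Talagrand}}]
\label{thm:talagrand}
If an ideal on $\omega$ has the Baire property, then there are $n_0<n_1<\cdots$ such that no member of the ideal contains infinitely many of the intervals $[n_k,n_{k+1})$.
\end{theorem}

\subsection{Directed orders}

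A \emph{$\sigma$-directed order} is a set $P$ with an irreflexive transitive relation $\prec$ such that every countable $Y\subseteq P$ is bounded. Here $y\in P$ is a \emph{bound} of $Y$ if $z\prec y$ for all $z\in Y$. The least size of an unbounded subset of $P$ is denoted by $\bb(P)$. Thus $\aleph_1\leq\bb(P)\leq|P|$.

We call the order Borel (analytic, coanalytic) if $P$ is a subset of a Polish space and both $P$ and $\prec$ are Borel (analytic, coanalytic). By applying a Borel embedding, we may then assume that $P\subseteq2^\omega$.

\begin{example}
\label{ex:D}
For an ideal $\I$, order $P=\cD_\I$ by putting $f\prec g$ if $g<_\I f$. By Proposition~\ref{prop:char}, this is a $\sigma$-directed order with $\bb(P)=\bb(\I)$. It is Borel (analytic, coanalytic) whenever $\I$ is.
\end{example}

\section{Analytic and Borel separated ideals}
\label{sec:upper}

Throughout this section $\I$ is an analytic or coanalytic ideal on $X$.

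\subsection{Small matrices}

\begin{definition}
A \emph{matrix} is a family $A=\langle A_{n,k}:n,k\in\omega\rangle$ of members of $\I$ with $A_{n,k}\subseteq A_{n,k+1}$ for all $n,k$. For $h\in\omega^\omega$ we put
$$A(h)=\bigcup_{n\in\omega}A_{n,h(n)}.$$
The matrix is \emph{small} if $A(h)\in\I$ for every $h\in\omega^\omega$.
\end{definition}

The first lemma says that smallness can be tested on $\bb$ functions.

\begin{lemma}
\label{lem:test}
Let $H\subseteq\omega^\omega$ be a $\leq^*$-unbounded family of increasing functions. If $A$ is a matrix with $A(h)\in\I$ for all $h\in H$, then $A$ is small.
\end{lemma}

\begin{proof}
Suppose that $A(u)\notin\I$. Enlarging $u$, we may assume that it is increasing. Then
$$\J=\Big\{S\subseteq\omega:\bigcup_{n\in S}A_{n,u(n)}\in\I\Big\}$$
is an ideal on $\omega$. It is the preimage of $\I$ under a Borel map, so it is analytic or coanalytic, and it has the Baire property. Let $n_0<n_1<\cdots$ be given for $\J$ by Theorem~\ref{thm:talagrand}.

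Take $h\in H$. Since $A(h)\in\I$, the set $\{n:u(n)\leq h(n)\}$ belongs to $\J$. Hence for all but finitely many $k$ there is $n\in[n_{k+1},n_{k+2})$ with $h(n)<u(n)$. For such $k$ and $n$ we have
$$h(i)\leq h(n)<u(n)\leq u(n_{k+2})\quad\text{for all }i\in[n_k,n_{k+1}).$$
So a function equal to $u(n_{k+2})$ on each $[n_k,n_{k+1})$ is a $\leq^*$-bound for $H$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:merge}
Assume that $\bb(\I)>\bb$, and let $A^m$, $m\in\omega$, be small matrices. Then there are $\langle B_m\rangle\in\cP_\I$ and a small matrix $C$ with the following property. For every $r\in\omega$ and every sequence $\langle h_m:m\in\omega\rangle$ in $\omega^\omega$ there is $h\in\omega^\omega$ such that
$$\bigcup_{m<r}B_m\cup\bigcup_{m\in\omega}\big(B_m\cap A^m(h_m)\big)\subseteq C(h).$$
\end{lemma}

\begin{proof}
Fix an unbounded family $H$ of increasing functions with $|H|=\bb$. For $h\in\omega^\omega$ put $G^h_m=\bigcup_nA^m_{n,h(m+n)}$. These sets are in $\I$, because each $A^m$ is small. By Proposition~\ref{prop:char} there is $\langle B_m\rangle\in\cP_\I$ with $\bigcup_m(B_m\cap G^h_m)\in\I$ for all $h\in H$. Define a matrix $C$ by
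$$C_{0,k}=\bigcup_{m\leq k}B_m,\qquad C_{j,k}=\bigcup_{m+n=j}(B_m\cap A^m_{n,k})\quad\text{for }j\geq1.$$
For every $h\in\omega^\omega$ we have
$$C(h)=\bigcup_{m\leq h(0)}B_m\cup\bigcup_{m\in\omega}(B_m\cap G^h_m).$$
Thus $C(h)\in\I$ for $h\in H$, and $C$ is small by Lemma~\ref{lem:test}.

Given $r$ and $\langle h_m\rangle$, choose $h$ with $h(0)\geq r$ and $h(m+n)\geq h_m(n)$ for all $m,n$. This is possible, since each value of $h$ is subject to finitely many requirements. The formula for $C(h)$ gives the inclusion.
\end{proof}

\subsection{The upper bound}

We write $\chi_E$ for the characteristic function of $E$. Call $E\subseteq2^\omega$ \emph{representable} if there are clopen sets $U_x\subseteq2^\omega$, $x\in X$, and a small matrix $A$ such that for every $z\in2^\omega$ there is $h\in\omega^\omega$ with
$$\{x\in X:\chi_{U_x}(z)\neq\chi_E(z)\}\subseteq A(h).$$

\begin{lemma}
\label{lem:rep}
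If $\bb(\I)>\bb$, then every Borel subset of $2^\omega$ is representable.
\end{lemma}

\begin{proof}
A clopen set $E$ is represented by $U_x=E$ and the matrix of empty sets. By the monotone class theorem, it remains to show that $E$ is representable whenever $\chi_E$ is the pointwise limit of $\chi_{E_m}$ with each $E_m$ representable.

Let $\langle U^m_x:x\in X\rangle$ and $A^m$ represent $E_m$. Take $\langle B_m\rangle$ and $C$ from Lemma~\ref{lem:merge}, and put $U_x=U^m_x$ for $x\in B_m$. Fix $z\in2^\omega$. Choose $r$ such that $\chi_{E_m}(z)=\chi_E(z)$ for $m\geq r$, and choose $h_m$ with $\{x:\chi_{U^m_x}(z)\neq\chi_{E_m}(z)\}\subseteq A^m(h_m)$. Then
$$\{x:\chi_{U_x}(z)\neq\chi_E(z)\}\subseteq\bigcup_{m<r}B_m\cup\bigcup_{m\in\omega}\big(B_m\cap A^m(h_m)\big),$$
and the right-hand side is contained in some $C(h)$.
\end{proof}

\begin{theorem}
\label{thm:upper}
If $\I$ is an analytic ideal, or a Borel separated coanalytic ideal, then
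$$\aleph_1\leq\bb(\I)\leq\bb.$$
\end{theorem}

\begin{proof}
If $\I$ is analytic, then $\I$ and $\I^*$ are disjoint analytic sets, so $\I$ is Borel separated by Lusin's theorem \cite[14.7]{Kechris}. Hence in both cases there are $\xi<\omega_1$ and a $\mathbf{\Sigma}^0_\xi$ set $\cS$ with $\I\subseteq\cS$ and $\cS\cap\I^*=\emptyset$.

Suppose that $\bb(\I)>\bb$. Take a Borel set $E\subseteq2^\omega$ that is not $\mathbf{\Pi}^0_\xi$ \cite[22.4]{Kechris}. By Lemma~\ref{lem:rep} it is represented by some clopen sets $U_x$. The map $\varphi\colon2^\omega\to\cP(X)$ given by $\varphi(z)=\{x:z\in U_x\}$ is continuous. We have $\varphi(z)\in\I$ for $z\notin E$ and $\varphi(z)\in\I^*$ for $z\in E$. Therefore $2^\omega\setminus E=\varphi^{-1}[\cS]$ is $\mathbf{\Sigma}^0_\xi$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:upper} covers all coanalytic weak P-ideals. Indeed, by the proof of \cite[Theorem~6.8]{FK}, such an ideal is $\omega$-diagonalizable by some $\I^*$-universal families $\cZ_k$ of finite sets. This means precisely that the $F_\sigma$ set $\{A:\exists k\,\forall Z\in\cZ_k\ (Z\not\subseteq A)\}$ contains $\I$ and misses $\I^*$.
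\end{remark}

\section{Ideals with a prescribed bounding number}
\label{sec:realization}

In this section we turn a $\sigma$-directed order $P$ into two ideals, $\I(P)$ and $\J(P)$. Both are built from one family of independent functions, which does not depend on $P$.

\subsection{Independent functions}

Let $X_k$ be the set of all functions from $\{0,1\}^k$ to $\omega$, and let $X=\bigcup_kX_k$. This is a countable set. Let $\mu_k$ be the probability measure on $X$ that is concentrated on $X_k$ and satisfies
$$\mu_k(\{x\})=\prod_{s\in\{0,1\}^k}2^{-x(s)-1}\quad\text{for }x\in X_k.$$
Then $\cZ=\{A\subseteq X:\lim_k\mu_k(A)=0\}$ is an ideal on $X$. For $y\in2^\omega$ define $g_y\colon X\to\omega$ by
$$g_y(x)=x(y\restriction k)\quad\text{for }x\in X_k.$$
If $F\subseteq2^\omega$ is finite, then for all large $k$ the functions $g_y$, $y\in F$, are independent with respect to $\mu_k$, and each takes the value $n$ with probability $2^{-n-1}$.

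A \emph{pattern} is a finite partial function $p$ from $2^\omega$ to $\omega$. We put
$$[p]=\{x\in X:g_y(x)=p(y)\text{ for all }y\in\dom p\},\qquad w(p)=\prod_{y\in\dom p}2^{-p(y)-1}.$$
For large $k$ we have $\mu_k([p])=w(p)>0$, so $[p]\notin\cZ$. For $A\subseteq X$ let
$$T(A)=\{p:A\cap[p]\in\cZ\}.$$
The set $T(A)$ is closed under extensions of patterns, $T(A\cup B)=T(A)\cap T(B)$, and $T(X)=\emptyset$. If $A$ is finite, then $T(A)$ contains every pattern.

Patterns form a standard Borel space (list the domain in lexicographic order). The maps $(A,p)\mapsto\mu_k(A\cap[p])$ are Borel, so the relation $p\in T(A)$ is Borel. The next lemma shows that $T(A)$ depends on countably many coordinates, which can be found in a Borel way.

\begin{lemma}
\label{lem:support}
There are Borel maps $s_i\colon\cP(X)\to2^\omega$, $i\in\omega$, such that for each $A\subseteq X$ the points $s_i(A)$ are pairwise distinct and the set $S(A)=\{s_i(A):i\in\omega\}$ satisfies
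$$p\in T(A)\implies p\restriction S(A)\in T(A).$$
\end{lemma}

\begin{proof}
First we show that $T(A)$ has only countably many $\subseteq$-minimal elements. Suppose not. Only countably many patterns have a given domain, and $w$ takes countably many values. So the $\Delta$-system lemma gives $\varepsilon>0$ and minimal elements $p_i=r\cup q_i$, $i\in\omega$, such that $r,q_0,q_1,\dots$ have pairwise disjoint domains, $q_i\neq\emptyset$ and $w(q_i)=\varepsilon$. By independence, for each $m$ and all large $k$,
$$\mu_k(A\cap[r])\leq\sum_{i<m}\mu_k(A\cap[p_i])+\mu_k\Big(X\setminus\bigcup_{i<m}[q_i]\Big)=\sum_{i<m}\mu_k(A\cap[p_i])+(1-\varepsilon)^m.$$
Letting $k\to\infty$ and then $m\to\infty$, we get $r\in T(A)$. This contradicts the minimality of $p_0$.

Thus $\{(A,p):p\text{ is minimal in }T(A)\}$ is a Borel set with countable sections. By the Lusin--Novikov theorem \cite[18.10]{Kechris}, it is the union of the graphs of countably many Borel functions with Borel domains. Using these functions, list the points in the domains of all minimal elements of $T(A)$, together with a fixed countably infinite subset of $2^\omega$, and delete repetitions. This defines the maps $s_i$. The implication holds because every member of $T(A)$ extends a minimal one.
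\end{proof}

\subsection{Coanalytic ideals}

Fix a $\sigma$-directed order $(P,\prec)$ with $P\subseteq2^\omega$. Let $\cL$ be the set of all strict linear orders on $2^\omega$ that contain $\prec$. For ${\lhd}\in\cL$ and sets $R,S\subseteq2^\omega$ we write $R\lhd S$ if $y\lhd z$ for all $y\in R$ and $z\in S$.

\begin{lemma}
\label{lem:linear}
Let $S\subseteq2^\omega$, and let $\lhd_0$ be a strict linear order on $S$ that contains ${\prec}\cap S^2$. Then $\lhd_0$ extends to a member of $\cL$. In particular, $\cL\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that ${\prec}\cup{\lhd_0}$ has a cycle, and take a shortest one. It has length at least two, and by transitivity no two consecutive steps are both $\prec$-steps. So every vertex is an endpoint of a $\lhd_0$-step and lies in $S$. Then the cycle is a $\lhd_0$-cycle, which is impossible. Hence the transitive closure of ${\prec}\cup{\lhd_0}$ is a strict partial order, and it extends to a linear order on $2^\omega$.
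\end{proof}

For a set $\cB$ of patterns, let $\supp\cB=\bigcup_{p\in\cB}\dom p$.

\begin{definition}
Let ${\lhd}\in\cL$. The \emph{$\lhd$-bars} form the smallest class of sets of patterns such that:
\begin{enumerate}
\item $\{\emptyset\}$ is a $\lhd$-bar;
\item if $y\in P$, $k\in\omega$, and $\cB_n$ is a $\lhd$-bar with $\supp\cB_n\lhd\{y\}$ for each $n\geq k$, then
$$y*\langle\cB_n:n\geq k\rangle=\{p\cup\{(y,n)\}:n\geq k,\ p\in\cB_n\}$$
is a $\lhd$-bar.
\end{enumerate}
\end{definition}

Every bar is nonempty, and its support is contained in $P$.

\begin{lemma}
\label{lem:bars}
Let $\cB$ and $\cC$ be $\lhd$-bars.
\begin{enumerate}
\item There is a $\lhd$-bar $\cE$ with $\supp\cE\subseteq\supp\cB\cup\supp\cC$, each element of which extends an element of $\cB$ and an element of $\cC$.
\item For every $S\subseteq2^\omega$, the set $\{p\restriction S:p\in\cB\}$ contains a $\lhd$-bar.
\end{enumerate}
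\end{lemma}

\begin{proof}
(1) We use induction on the construction of $\cB$ and, inside it, induction on the construction of $\cC$. If one of the bars is $\{\emptyset\}$, take the other one. Otherwise let $\cB=y*\langle\cB_n:n\geq k\rangle$ and $\cC=z*\langle\cC_n:n\geq l\rangle$.

If $z\lhd y$, then $\supp\cC\lhd\{y\}$. Take $\cE_n$ for the pair $(\cB_n,\cC)$ and put $\cE=y*\langle\cE_n:n\geq k\rangle$. If $y\lhd z$, take $\cE_n$ for $(\cB,\cC_n)$ and put $\cE=z*\langle\cE_n:n\geq l\rangle$. If $y=z$, take $\cE_n$ for $(\cB_n,\cC_n)$ and put $\cE=y*\langle\cE_n:n\geq\max\{k,l\}\rangle$.

(2) This is clear for $\{\emptyset\}$. Let $\cB=y*\langle\cB_n:n\geq k\rangle$, and by induction take bars $\cB'_n\subseteq\{p\restriction S:p\in\cB_n\}$. If $y\in S$, then $y*\langle\cB'_n:n\geq k\rangle$ works. If $y\notin S$, then $\cB'_k$ works.
\end{proof}

\begin{definition}
For ${\lhd}\in\cL$ let $\I_\lhd=\{A\subseteq X:T(A)\text{ contains a $\lhd$-bar}\}$. We put
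$$\I(P)=\bigcap_{{\lhd}\in\cL}\I_\lhd.$$
\end{definition}

By Lemma~\ref{lem:bars}(1) and the properties of $T$ listed above, each $\I_\lhd$ is an ideal. Hence so is $\I(P)$. By Lemmas~\ref{lem:support} and~\ref{lem:bars}(2),
\begin{equation}
\label{eq:local}
A\in\I_\lhd\iff T(A)\text{ contains a $\lhd$-bar $\cB$ with }\supp\cB\subseteq P\cap S(A).
\end{equation}

\begin{lemma}
\label{lem:embed}
Let $\I=\I(P)$ and $y,z\in P$.
\begin{enumerate}
\item $g_y\in\cD_\I$.
\item If $\langle A_n\rangle\in\I^\omega$ and $y$ is a bound of $P\cap\bigcup_nS(A_n)$, then $\bigcup_n(A_n\cap\{g_y=n\})\in\I$.
\item $g_y<_\I g_z$ if and only if $z\prec y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\{\{(y,n)\}:n>k\}$ is a $\lhd$-bar for every ${\lhd}\in\cL$, and it is contained in $T(\{g_y\leq k\})$.

(2) Call the union $A$, and fix ${\lhd}\in\cL$. By \eqref{eq:local} there are $\lhd$-bars $\cB_n\subseteq T(A_n)$ with $\supp\cB_n\subseteq P\cap S(A_n)$. In particular, $\supp\cB_n\lhd\{y\}$. For $p\in\cB_n$ we have $A\cap[p\cup\{(y,n)\}]\subseteq A_n\cap[p]\in\cZ$. So $T(A)$ contains the bar $y*\langle\cB_n:n\geq0\rangle$.

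(3) If $z\lhd y$, then $\{\{(y,n),(z,m)\}:n<m<\omega\}$ is a $\lhd$-bar contained in $T(\{g_z\leq g_y\})$. Thus
\begin{equation}
\label{eq:compare}
z\lhd y\implies\{g_z\leq g_y\}\in\I_\lhd.
\end{equation}
This gives $g_y<_\I g_z$ whenever $z\prec y$. Now assume that $z\not\prec y$. If $z=y$, then $\{g_z\leq g_y\}=X\notin\I$. Otherwise Lemma~\ref{lem:linear} gives ${\lhd}\in\cL$ with $y\lhd z$. By \eqref{eq:compare} we have $\{g_y\leq g_z\}\in\I_\lhd$, so $\{g_z\leq g_y\}\notin\I_\lhd$.
\end{proof}

\begin{lemma}
\label{lem:coanalytic}
If the order $P$ is coanalytic, then $\I(P)$ is coanalytic.
\end{lemma}

\begin{proof}
For $A\subseteq X$ let $Q(A)$ be the countable set of patterns with domain contained in $S(A)$. We claim that $A\notin\I(P)$ if and only if there are a strict linear order $\lhd_0$ on $S(A)$ and a set $W\subseteq Q(A)$ such that:
\begin{enumerate}
\item[(a)] if $y,z\in S(A)$ and $y\prec z$, then $y\lhd_0z$;
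\item[(b)] $T(A)\cap Q(A)\subseteq W$ and $\emptyset\notin W$;
\item[(c)] if $p\in Q(A)$, $y\in P\cap S(A)$, $\{y\}\lhd_0\dom p$, and $p\cup\{(y,n)\}\in W$ for all but finitely many $n$, then $p\in W$.
\end{enumerate}
Let us say that a $\lhd$-bar $\cB$ \emph{secures} a pattern $p$ if $\supp\cB\lhd\dom p$ and $p\cup q\in T(A)$ for all $q\in\cB$.

Suppose that $A\notin\I_\lhd$ for some ${\lhd}\in\cL$. Let $\lhd_0$ be the restriction of $\lhd$ to $S(A)$, and let $W$ be the set of all $p\in Q(A)$ that are secured by some $\lhd$-bar. Then (a) and (b) hold. In the situation of (c), if $\cB_n$ secures $p\cup\{(y,n)\}$ for each $n\geq k$, then $y*\langle\cB_n:n\geq k\rangle$ secures $p$.

Conversely, assume (a)--(c), and extend $\lhd_0$ to ${\lhd}\in\cL$ by Lemma~\ref{lem:linear}. We show by induction that if a $\lhd$-bar $\cB$ with $\supp\cB\subseteq S(A)$ secures $p\in Q(A)$, then $p\in W$. For $\cB=\{\emptyset\}$ this follows from (b). If $\cB=y*\langle\cB_n:n\geq k\rangle$, then $\cB_n$ secures $p\cup\{(y,n)\}$ for each $n\geq k$. These patterns are therefore in $W$, and (c) gives $p\in W$. Since $\emptyset\notin W$, no such bar is contained in $T(A)$. By \eqref{eq:local}, $A\notin\I_\lhd$. This proves the claim.

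Through the bijection $i\mapsto s_i(A)$, we regard $\lhd_0$ as a subset of $\omega^2$ and $W$ as a set of finite partial functions from $\omega$ to $\omega$. Condition (b) is then Borel in $(A,\lhd_0,W)$. Conditions (a) and (c) are countable conjunctions of implications with coanalytic hypotheses and Borel conclusions, so they are analytic. Hence the complement of $\I(P)$ is the projection of an analytic set.
\end{proof}

\begin{theorem}
\label{thm:IP}
For every $\sigma$-directed order $P\subseteq2^\omega$ we have $\bb(\I(P))=\bb(P)$. If $P$ is coanalytic, then so is $\I(P)$.
\end{theorem}

\begin{proof}
The second assertion is Lemma~\ref{lem:coanalytic}. For the first one, put $\I=\I(P)$. We use Proposition~\ref{prop:char}.

First we show $\bb(\I)\geq\bb(P)$. Let $\kappa<\bb(P)$ and $G^\alpha_n\in\I$ for $\alpha<\kappa$, $n\in\omega$. The set $P\cap\bigcup_{\alpha,n}S(G^\alpha_n)$ has size less than $\bb(P)$, so it has a bound $y$. By Lemma~\ref{lem:embed}(1) and (2), the sets $B_n=\{g_y=n\}$ form a member of $\cP_\I$, and $\bigcup_n(B_n\cap G^\alpha_n)\in\I$ for all $\alpha$.

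Now we show $\bb(\I)\leq\bb(P)$. Let $Y\subseteq P$ with $|Y|<\bb(\I)$. There is $g\in\cD_\I$ with $g<_\I g_z$ for all $z\in Y$. Put $A_n=\{g\leq n\}$, and let $y$ be a bound of the countable set $P\cap\bigcup_nS(A_n)$. Lemma~\ref{lem:embed}(2) gives $\{g\leq g_y\}\in\I$. So $g_y<_\I g<_\I g_z$ for all $z\in Y$. By Lemma~\ref{lem:embed}(3), $y$ is a bound of $Y$.
\end{proof}

\subsection{Borel and analytic ideals}

Again fix a $\sigma$-directed order $P\subseteq2^\omega$. For a finite set $F\subseteq P$ and $k\leq m$, let $K(F,k,m)$ be the set of all $p\colon F\to[k,m]$ such that $p(y)\geq p(z)$ whenever $y\prec z$ in $F$. This set is finite and nonempty.

\begin{definition}
Let $\J_k$ be the family of all $A\subseteq X$ such that for every $m\geq k$ there is a finite $F\subseteq P$ with $K(F,k,m)\subseteq T(A)$. We put
$$\J(P)=\bigcup_{k\in\omega}\J_k.$$
\end{definition}

The inclusion $K(F,k,m)\subseteq T(A)$ is preserved when $F$ is enlarged. It follows that each $\J_k$ is an ideal. Since $\J_k\subseteq\J_{k+1}$, the union $\J(P)$ is an ideal too. For $y\in P$, the set $F=\{y\}$ shows that $\{g_y\leq k\}\in\J_{k+1}$. Thus $g_y\in\cD_{\J(P)}$.

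\begin{lemma}
\label{lem:Jlocal}
If $K(F,k,m)\subseteq T(A)$, then $K(F\cap S(A),k,m)\subseteq T(A)$. Consequently, $\J(P)$ is Borel (analytic) whenever $P$ is.
\end{lemma}

\begin{proof}
Each $p\in K(F\cap S(A),k,m)$ extends to some $p'\in K(F,k,m)$, namely
$$p'(y)=\max\big(\{k\}\cup\{p(z):z\in\dom p,\ y\preceq z\}\big).$$
By Lemma~\ref{lem:support}, $p=p'\restriction S(A)\in T(A)$.

So $A\in\J(P)$ if and only if there is $k$ such that for every $m\geq k$ there is a finite $u\subseteq\omega$ for which the set $F=\{s_i(A):i\in u\}$ has the following two properties:
\begin{itemize}
\item $F\subseteq P$;
\item every $p\colon F\to[k,m]$ either belongs to $T(A)$, or satisfies $p(y)<p(z)$ for some $y,z\in F$ with $y\prec z$.
\end{itemize}
All quantifiers here range over countable sets, $P$ and $\prec$ occur only positively, and the other ingredients are Borel.
\end{proof}

\begin{lemma}
\label{lem:Jbound}
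Let $\langle A_n\rangle\in\J(P)^\omega$, and let $y$ be a bound of $P\cap\bigcup_nS(A_n)$. Let $h\in\omega^\omega$ be strictly increasing, with $h(0)=0$ and $A_n\in\J_{h(n)}$ for all but finitely many $n$. Then
$$\bigcup_{n\in\omega}\big(A_n\cap\{h(n)\leq g_y<h(n+1)\}\big)\in\J(P).$$
\end{lemma}

\begin{proof}
Choose $r$ with $A_n\in\J_{h(n)}$ for $n\geq r$, and let $A$ be the part of the union with $n\geq r$. It suffices to show that $A\in\J_0$.

Fix $m$. For each $n\geq r$ with $h(n)\leq m$, Lemma~\ref{lem:Jlocal} gives a finite $F_n\subseteq P\cap S(A_n)$ with $K(F_n,h(n),m)\subseteq T(A_n)$. Let $F$ be the union of $\{y\}$ and these finitely many sets $F_n$. We check that $K(F,0,m)\subseteq T(A)$.

Take $p\in K(F,0,m)$, and let $n$ satisfy $h(n)\leq p(y)<h(n+1)$. If $n<r$, then $A\cap[p]=\emptyset$. If $n\geq r$, then $F_n$ is defined. Every $z\in F_n$ satisfies $z\prec y$, so $p(z)\geq p(y)\geq h(n)$. Hence $p\restriction F_n\in K(F_n,h(n),m)$, and $A\cap[p]\subseteq A_n\cap[p\restriction F_n]\in\cZ$.
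\end{proof}

\begin{theorem}
\label{thm:JP}
If $P\subseteq2^\omega$ is a Borel (analytic) $\sigma$-directed order, then $\J(P)$ is a Borel (analytic) ideal and $\bb(\J(P))=\min\{\bb,\bb(P)\}$.
\end{theorem}

\begin{proof}
Put $\J=\J(P)$. Its complexity is given by Lemma~\ref{lem:Jlocal}, and $\bb(\J)\leq\bb$ by Theorem~\ref{thm:upper}.

First we show $\bb(\J)\geq\min\{\bb,\bb(P)\}$. Let $\kappa<\min\{\bb,\bb(P)\}$ and $G^\alpha_n\in\J$ for $\alpha<\kappa$, $n\in\omega$. Choose $f_\alpha\in\omega^\omega$ with $G^\alpha_n\in\J_{f_\alpha(n)}$. There is a strictly increasing $h$ with $h(0)=0$ and $f_\alpha\leq^*h$ for all $\alpha$, and there is a bound $y$ of $P\cap\bigcup_{\alpha,n}S(G^\alpha_n)$. By Lemma~\ref{lem:Jbound}, the partition $B_n=\{h(n)\leq g_y<h(n+1)\}$ satisfies Proposition~\ref{prop:char}(3).

Now we show $\bb(\J)\leq\bb(P)$. Let $Y\subseteq P$ with $|Y|<\bb(\J)$, and take $g\in\cD_\J$ with $g<_\J g_z$ for all $z\in Y$. Choose $y$ and $h$ as in Lemma~\ref{lem:Jbound} for the sets $A_n=\{g\leq n\}$, and put $e(i)=n$ for $i\in[h(n),h(n+1))$. The lemma says that $\{g\leq e\circ g_y\}\in\J$. Therefore
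$$E_z=\{g_z\leq e\circ g_y\}\in\J\quad\text{for all }z\in Y.$$

We claim that $z\preceq y$ for all $z\in Y$. Suppose that this fails for some $z$. Take $k$ with $E_z\in\J_k$, and put $m=h(k)\geq k$. There is a finite $F\subseteq P$ with $y,z\in F$ and $K(F,k,m)\subseteq T(E_z)$. For $v\in F$ let $p(v)=m$ if $v\preceq y$, and $p(v)=k$ otherwise. Then $p\in K(F,k,m)$. But $p(z)=k=e(p(y))$, so $[p]\subseteq E_z$ and $p\notin T(E_z)$. This contradiction proves the claim. Hence any bound of $\{y\}$ is a bound of $Y$.
\end{proof}

\subsection{The possible values}

\begin{theorem}
\label{thm:range}
Let $\kappa$ be a cardinal.
\begin{enumerate}
\item There is a Borel (analytic) ideal $\I$ with $\bb(\I)=\kappa$ if and only if there is a Borel (analytic) $\sigma$-directed order $P$ with $\min\{\bb,\bb(P)\}=\kappa$.
\item There is a coanalytic ideal $\I$ with $\bb(\I)=\kappa$ if and only if there is a coanalytic $\sigma$-directed order $P$ with $\bb(P)=\kappa$.
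\end{enumerate}
\end{theorem}

\begin{proof}
Given an ideal, take the order from Example~\ref{ex:D}, and in (1) use Theorem~\ref{thm:upper}. Given an order, apply Theorem~\ref{thm:JP} or Theorem~\ref{thm:IP}.
\end{proof}

For a tall ideal $\K$ (one such that every infinite set has an infinite subset in $\K$), let
$$\add^*_\omega(\K)=\min\{|\mathcal A|:\mathcal A\subseteq\K\ \land\ \forall\langle B_n\rangle\in\K^\omega\ \exists A\in\mathcal A\ \forall n\ (A\not\subseteq^*B_n)\};$$
see \cite{CGMY}. For P-ideals this is the usual $\add^*(\K)$.

\begin{corollary}
\label{cor:add}
For every tall Borel ideal $\K$ there are a coanalytic ideal $\I$ and a Borel ideal $\J$ with
$$\bb(\I)=\add^*_\omega(\K)\quad\text{and}\quad\bb(\J)=\min\{\bb,\add^*_\omega(\K)\}.$$
\end{corollary}

\begin{proof}
On $P=\K^\omega$ put $\langle A_n\rangle\sqsubseteq\langle B_n\rangle$ if each $A_n$ is almost contained in some $B_m$, and let $\prec$ be the strict part of this Borel preorder. Countably many sequences can be merged into a common $\sqsubseteq$-upper bound. Moreover, for each $\langle B_n\rangle\in P$ there is an infinite set almost disjoint from every $B_n$, and by tallness it can be chosen in $\K$. Adding it to the sequence gives a $\prec$-larger element.

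Hence $P$ is a Borel $\sigma$-directed order, and a set is bounded exactly when it is $\sqsubseteq$-bounded. So $\bb(P)=\add^*_\omega(\K)$, and Theorem~\ref{thm:range} applies.
\end{proof}

\begin{example}
There is a Borel ideal $\J$ with $\bb(\J)=\add(\cN)$, the additivity of Lebesgue measure. Indeed, the summable ideal $\K=\{A\subseteq\omega:\sum_{n\in A}1/(n+1)<\infty\}$ is a tall Borel P-ideal, and $\add^*(\K)=\add(\cN)\leq\bb$ (see \cite[Theorem~2.2]{HH} and \cite{BJ}).
\end{example}

\section{Consistency results}
\label{sec:con}

In this section $\K$ is the \emph{polynomial growth ideal} on $\{(n,i)\in\omega^2:i<2^n\}$. Writing $(A)_n=\{i:(n,i)\in A\}$, we have $A\in\K$ if and only if there is $k$ such that $|(A)_n|\leq n^k$ for all but finitely many $n$. This is a tall $F_\sigma$ ideal.

The consistency of $\dd<\add^*_\omega(\K)$ is due to Cie\'slak, Gappo, Mart\'inez-Celis and Yamazoe \cite{CGMY}. For completeness we include a proof. It uses a standard tree forcing with norms, of the kind studied in \cite{RS}.

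\begin{proposition}
\label{prop:model}
It is consistent that $\dd=\aleph_1$ and $\add^*_\omega(\K)=\cc=\aleph_2$.
\end{proposition}

\begin{proof}
Let $c_n=\cP(\{i:i<2^n\})$ and $\Sigma_n=\{a\subseteq c_n:|a|\leq n\}$. For $Z\subseteq\Sigma_n$, let $\|Z\|$ be the least size of a subset of $c_n$ that is not contained in any member of $Z$. Then $\|\Sigma_n\|=n+1$, $\|Z\|=0$ only for $Z=\emptyset$, and
$$\|Z\cup Z'\|\leq\|Z\|+\|Z'\|,\qquad\|\{a\in Z:v\in a\}\|\geq\|Z\|-1\quad\text{for }v\in c_n.$$
Let $\mathbb Q$ consist of all nonempty trees $T\subseteq\bigcup_l\prod_{n<l}\Sigma_n$ without maximal nodes such that, for each $m$, only finitely many $t\in T$ have $\|\suc_T(t)\|<m$. Here $\suc_T(t)=\{a:t^\frown a\in T\}$. The order is inclusion.

Write $T'\leq_mT$ if $T'\subseteq T$ and every $t\in T'$ has $\suc_{T'}(t)=\suc_T(t)$ or $\|\suc_{T'}(t)\|\geq m$. If $T_{m+1}\leq_mT_m$ for all $m\geq1$, then $\bigcap_mT_m\in\mathbb Q$. Indeed, successor sets are finite and so they stabilize, and a node whose successor set in the intersection has norm less than $m$ has the same successor set in $T_m$.

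We claim that for every $T\in\mathbb Q$, $m\geq1$ and name $\tau$ for an ordinal, some $T'\leq_mT$ forces $\tau$ into a finite ground model set. Let $T_t$ be the set of nodes of $T$ comparable with $t$, and call $t\in T$ \emph{good} if some $T'\leq_mT_t$ forces $\tau$ into such a set. If all immediate successors of $t$ are good, or if the good ones form a set of norm at least $m$, then $t$ is good: take the union of the witnesses. So the bad immediate successors of a bad node $t$ form a nonempty set of norm at least $\|\suc_T(t)\|-m$.

If the root were bad, the nodes all of whose initial segments are bad would therefore form a condition. Take a stronger condition $R$ deciding $\tau$, and a node $t\in R$ such that $\|\suc_R(s)\|\geq m$ for all $s\in R$ with $s\supseteq t$. Then $R_t\leq_mT_t$, so $t$ is good, a contradiction. This proves the claim. By the claim and fusion, $\mathbb Q$ is proper and $\omega^\omega$-bounding.

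Given $f\in\prod_nc_n$ and $T\in\mathbb Q$, keep at each node $t$ with $\|\suc_T(t)\|\geq2$ only the successors that contain $f(|t|)$. The result is a condition. Hence the generic branch $\phi\in\prod_n\Sigma_n$ satisfies $f(n)\in\phi(n)$ for all but finitely many $n$, for every $f\in\prod_nc_n$ in the ground model. Define $B_k$ by
$$(B_k)_n=\bigcup\{v\in\phi(n):|v|\leq n^k\}.$$
Then $|(B_k)_n|\leq n^{k+1}$, so $B_k\in\K$. Taking $f(n)=(A)_n$, we see that every ground model set $A\in\K$ is almost contained in some $B_k$.

Iterate $\mathbb Q$ with countable support $\omega_2$ times over a model of GCH. By the standard preservation theorems (see \cite[Chapter~6]{BJ}), the iteration preserves cardinals and is $\omega^\omega$-bounding. In the extension $\cc=\aleph_2$, and every set of $\aleph_1$ reals is contained in an intermediate model. Hence $\dd=\aleph_1$ and $\add^*_\omega(\K)=\aleph_2$ there.
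\end{proof}

\begin{theorem}
\label{thm:con}
There is a coanalytic ideal $\I$, given by a fixed definition, such that it is consistent that
$$\aleph_1=\bb=\dd<\bb(\I)=\cc=\aleph_2.$$
\end{theorem}

\begin{proof}
Let $\I$ be the coanalytic ideal obtained from $\K$ in Corollary~\ref{cor:add}. The equality $\bb(\I)=\add^*_\omega(\K)$ is a theorem of ZFC, so it holds in the model of Proposition~\ref{prop:model}.
\end{proof}

\section{Questions and remarks}
\label{sec:questions}

By Theorem~\ref{thm:con}, neither $\bb$ nor $\dd$ is a provable upper bound for coanalytic ideals. By Theorem~\ref{thm:range}(2), any such bound amounts to a bound for coanalytic $\sigma$-directed orders. We do not know the answer to the following question.

\begin{question}
Is $\bb(\I)\leq\non(\cM)$ for every coanalytic ideal $\I$?
\end{question}

The Rothberger number $\bb_R(\I)$ is the least $\kappa$ such that $\cP(\omega)/\I$ has an $(\omega,\kappa)$-gap \cite{BM}. Filip\'ow and Kwela \cite{FK2} showed that $\bb(\I)\leq\bb_R(\I)$ for every ideal, so Theorem~\ref{thm:upper} suggests a second question.

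\begin{question}
Is $\bb_R(\I)\leq\bb$ for every analytic ideal $\I$?
\end{question}

\end{document}
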